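\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ques}{Question}

\begin{document}
\title{Divisibility and Factorization in Commutative Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} A commutative radical Banach algebra, $R$, is constructed which has an infinite chain of divisors although $\bigcap_n a^nR=\{0\}$ for every $a$ in $R$. Another has a non-zero rational semigroup but no non-zero continuous semigroup. These examples separate consecutive classes in Esterle's classification. It is also shown that density of $R^2$ does not yield a chain of divisors, and that factorization of elements, of pairs and of null sequences are three different properties for separable commutative algebras, in both the semisimple and the radical cases.

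\section*{Introduction}

The subject of this paper is division in Banach algebras which have no unit. All algebras will be complex and, apart from algebras of operators, commutative. The span of the products in $R$ will be written $R^2$. We use repeatedly the fact that a commutative Banach algebra is radical if its quasinilpotent elements span a dense subspace.

J.~Esterle [Es] arranged the commutative radical Banach algebras in a decreasing sequence of classes according to how far their elements may be divided. Theorems 1 and 2 show that two of the inclusions between these classes are proper, and Theorem 3 shows that density of $R^2$ does not place $R$ in any of the classes concerned. Theorems 4 and 5 deal with the related list of factorization properties studied by Dales, Feinstein and Pham in [DFP].

\section*{Some Divisibility Conditions}

A \emph{rational semigroup} in $R$ is a family $(f_t)$, indexed by the positive rationals, such that $f_sf_t=f_{s+t}$. A \emph{continuous semigroup} is such a family indexed by the positive reals and norm continuous in $t$. Esterle's classes III to VI consist of the commutative radical Banach algebras which satisfy, respectively:
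\begin{itemize}
\item[(E1)] there are sequences $(a_n)$ and $(x_n)$ in $R$ with $x_1\neq0$ and $x_n=a_nx_{n+1}$ for every $n$;
\item[(E2)] there are such sequences with all the $a_n$ equal;
\item[(E3)] $R$ contains a non-zero rational semigroup;
\item[(E4)] $R$ contains a non-zero continuous semigroup.
\end{itemize}
Each condition implies the one before it. Moreover (E1) holds exactly when $x\in\overline{xR}$ for some $x\ne0$, and (E3) holds exactly when $x\in\overline{x^2R}$ for some $x\neq0$. For these facts and their role in automatic continuity, see [Es] and [Da, section 4.9]. They are not needed in the proofs of the theorems. Local conditions of this kind are also discussed in [DFP, section 4].

It is easy to separate (E2) from (E3). Let $B$ be the algebra of series $\sum_{n\geq1}\beta_ns^n$ with $\sum|\beta_n|/n!<\infty$, let $s$ act on $Y=L^1[0,1]$ by indefinite integration, and give $B\oplus Y$ the product in which $Y^2=\{0\}$. The derivatives of a non-zero smooth function vanishing near $0$ give (E2). A rational semigroup has zero component in $B$, as is seen by considering terms of lowest degree, and so is zero. To my knowledge it has remained open whether (E1) implies (E2) and whether (E3) implies (E4). Both implications are shown below to be false.

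The factorization properties of a Banach algebra $A$ which we consider are:
\begin{itemize}
\item[(F1)] each null sequence in $A$ has the form $(cb_n)$, where $c\in A$ and $(b_n)$ is a null sequence in $A$;
\item[(F2)] each pair of elements of $A$ has the form $(cb,cb')$, where $c,b,b'\in A$;
\item[(F3)] each element of $A$ is a product of two elements of $A$.
\end{itemize}
Clearly (F1)$\Rightarrow$(F2)$\Rightarrow$(F3). A bounded approximate identity implies (F1), and Willis [Wi] showed that the converse fails for separable commutative algebras. Ouzomgi [Ou] found a maximal ideal in $H^\infty$ which satisfies (F3) but not (F2). The known counterexamples are surveyed and extended in [DFP]. The commutative examples known to me which distinguish these three properties are all non-separable.

\section*{A Lemma on Formal Power Series}

In an algebra of analytic functions, divisibility by all powers of $a$ may be excluded by counting zeros. A radical algebra has no characters, and so we shall work with divergent series. For a formal series $F=\sum_{k\geq0}F_ks^k$ with coefficients in a Banach space, and for $0<\rho\leq1$, put
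$$\|F\|_\rho=\sum_{k\ge 0}\|F_k\|\rho^k/k!.$$
We put $F_k=0$ for $k<0$. Whenever the coefficients of $F$ are scalars or operators acting on those of $G$, we have $\|FG\|_\rho\leq\|F\|_\rho\|G\|_\rho$.

\begin{lemma}
Let $Z$ be a Banach space. Let $\alpha$ be a non-zero scalar series with $\alpha_0=0$ and $\|\alpha\|_1<\infty$, and let $w$ be a series whose coefficients are operators on $Z$ and which satisfies
$$\|w^r\|_1\leq C^r2^{-r^2/2}\qquad(r\geq1)$$
for some $C$. Suppose that $x\in Z[[s]]$ and that for every $n$ there is $g\in Z[[s]]$ with $\|g\|_1<\infty$ and $x=(\alpha+w)^ng$. Then $x=0$.
\end{lemma}

\noindent\textit{Proof.} Write $\alpha=s^du$, where $d\geq1$ and $u_0\neq0$. Then $\|u\|_\rho<\infty$ for $\rho<1$, and $\|u-u_0\|_\rho\to0$ as $\rho\to0$. Hence we may fix $\rho<1$ such that $\|u^{-1}\|_\rho<\infty$. Put $v=-u^{-1}w$, so that $\alpha+w=u(s^d-v)$. There is a constant $C_1$ such that
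\begin{equation}
\|(v^rF)_k\|\leq k!\,\rho^{-k}C_1^r\,2^{-r^2/2}\|F\|_\rho\qquad(F\in Z[[s]],\ r,k\geq0).
\end{equation}
Fix $l\geq0$ and put $\xi_r=(v^rx)_{l+dr}$ for $r\geq0$. By (1), $\|\xi_r\|^{1/r}\to0$. We must show that $\xi_0=0$.

Let $p$ be a polynomial which vanishes at $-1,\dots,-l$ and choose $n>\max(l,\deg p)$. Then $x=(s^d-v)^nG$ for some $G$ with $\|G\|_\rho<\infty$. Put $\eta_r=(v^rG)_{l+d(r-n)}$ for $r\geq0$, and $\eta_r=0$ for $r<0$. Then $\eta_r=0$ whenever $r<n-l$, and $\|\eta_r\|^{1/r}\to0$ by (1). The binomial theorem gives
$$\xi_r=\sum_{i=0}^n(-1)^i\binom ni\eta_{r+i}\qquad(r\geq0).$$
The right-hand side is defined for all integers $r$ and is zero for $r<-l$. Therefore
$$\sum_{r\geq0}p(r)\xi_r=\sum_{r\in\mathbb Z}p(r)\sum_{i=0}^n(-1)^i\binom ni\eta_{r+i}
=\sum_{r\in\mathbb Z}\eta_r\sum_{i=0}^n(-1)^i\binom nip(r-i)=0,$$
because the sums converge absolutely and the $n$th difference of $p$ is zero.

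It follows that the entire function $\sum_{r\geq0}(r+1)\cdots(r+l)\,\xi_r\zeta^r$ vanishes, with all its derivatives, at $\zeta=1$. It is therefore zero, and so $x_l=\xi_0=0$. \qed

\section*{Chains of Divisors}

The first example is obtained from an algebra of power series in variables $t_1,t_2,\dots$ by adjoining the formal products $t_nt_{n+1}t_{n+2}\cdots$.

Let $P$ be the set of non-zero sequences $e=(e_1,e_2,\dots)$ of non-negative integers which are eventually $0$, and let $Q$ be the set of those which are eventually $1$. In either case put $e!=\prod_je_j!$. For a finite set $H$ of positive integers put $\mu(H)=\prod_{j\in H}2^j$. Define
$$\omega(e)=\frac1{e!}\quad(e\in P),\qquad\omega(e)=\frac{\mu(\{j:e_j=0\})}{e!}\quad(e\in Q).$$
Let $R$ be the space of sums $f=\sum_{e\in P\cup Q}f(e)t^e$ with $\|f\|=\sum|f(e)|\omega(e)<\infty$. The product of two monomials is zero if both exponents are in $Q$, and is otherwise formed by adding exponents. This product is submultiplicative, since adding exponents creates no new zeros and $(i+j)!\geq i!j!$.

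Thus $R=B\oplus Y$, where $B$ is the closed subalgebra supported on $P$ and $Y$ is the closed ideal supported on $Q$. We have $Y^2=\{0\}$ and $\|(t^e)^n\|\leq1/n!$ for $e\in P$, and so $R$ is radical.

\begin{thm}
The separable commutative radical Banach algebra $R$ satisfies {\rm(E1)}, but $\bigcap_{n\geq1}a^nR=\{0\}$ for every $a\in R$. In particular, {\rm(E1)} does not imply {\rm(E2)}.
\end{thm}

\noindent\textit{Proof.} Let $t_n$ be the monomial whose exponent is the $n$th unit vector, and let $y_n$ be the monomial whose exponent is $0$ before the $n$th place and $1$ from there on. Then $y_n=t_ny_{n+1}$, which gives (E1).

Let $a=b+y$, where $b\in B$ and $y\in Y$. Then $a^{n+1}=b^n(b+(n+1)y)$ and so $a^{n+1}R\subseteq b^nB\oplus b^nY$. Elements of $b^nB$ involve only monomials of total degree greater than $n$. Hence it suffices to show that $\bigcap_nb^nY=\{0\}$. Suppose that $x$ is a non-zero element of this intersection. Then $b\neq0$.

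Choose $m$ so large that $b$ has a non-zero coefficient at an exponent which is $0$ after the $m$th place, and $x$ has a non-zero coefficient at an exponent which is $1$ after the $m$th place. Let $Z$ be the weighted $\ell^1$-space with basis vectors $z_H$ of norm $\mu(H)$, where $H$ runs through the finite subsets of $\{m+1,m+2,\dots\}$. For $j>m$ define $T_jz_H=z_{H\setminus\{j\}}$ if $j\in H$, and $T_jz_H=0$ otherwise. These operators commute, $T_j^2=0$ and $\|T_j\|\leq2^{-j}$.

Write each exponent as $e=(e',e'')$, where $e'=(e_1,\dots,e_m)$, and put $|e'|=e_1+\dots+e_m$. For $\lambda$ in the closed unit polydisc of $\mathbb C^m$, define a linear map $f\mapsto\tilde f$ as follows. If some entry of $e''$ exceeds $1$, then $t^e$ is sent to zero. Otherwise
$$t^e\mapsto\lambda^{e'}s^{|e'|}\prod_{j>m}T_j^{e_j}\quad(e\in P),\qquad
t^e\mapsto\lambda^{e'}s^{|e'|}z_{\{j>m\,:\,e_j=0\}}\quad(e\in Q).$$
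In these cases $e!\leq|e'|!$. The map therefore extends to contractions from $B$ and from $Y$ into the corresponding spaces of series with the norm $\|\cdot\|_1$. Checking on monomials shows that $(fg)^\sim=\tilde f\tilde g$ whenever $f\in B$ and $g$ is in $B$ or $Y$.

Write $\tilde b=\alpha+w$, where the scalar series $\alpha$ is the image of the terms with $e''=0$. Then $\alpha_0=0$. By the choice of $m$, some coefficient of $\alpha$ is a non-zero polynomial in $\lambda$, and so is the $z_\emptyset$-coordinate of some coefficient of $\tilde x$. We may therefore fix $\lambda$ so that $\alpha\neq0$ and $\tilde x\neq0$.

Every term of $w$ contains some $T_j$. Hence the operator in each term of the expansion of $w^r$ is either zero or a product of at least $r$ distinct $T_j$, and its norm is at most $2^{-(1+\dots+r)}$. It follows that $\|w^r\|_1\leq\|b\|^r2^{-r^2/2}$. Since $x\in b^nY$ for every $n$, the lemma gives $\tilde x=0$, a contradiction. \qed

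\section*{Rational and Continuous Semigroups}

Weighted algebras on the positive rationals are the standard examples satisfying (E3), see [Es]. We use a weight which grows so quickly with the denominator that bounded sets are almost supported on a cyclic subgroup.

\begin{thm}
There is a radical weight $\omega$ on the positive rationals such that $\ell^1(\mathbb Q^+,\omega)$ contains no non-zero continuous semigroup. In particular, {\rm(E3)} does not imply {\rm(E4)}.
\end{thm}

\noindent\textit{Proof.} Fix $n\geq1$ and put $N=n\cdot n!$, $h=1/(N+1)$ and $I_n=[1,4]\cap h\mathbb Z$. Let $J_n$ be the algebra of polynomials in $w$ with zero constant term, taken modulo $w^{N+1}$, with the $\ell^1$-norm.

Suppose that $(g_t)_{t\in I_n}$ is a family in $J_n$ such that $g_sg_t=g_{s+t}$ whenever $s,t,s+t\in I_n$. We claim that $g_4=0$. If not, then $g_t\neq0$ for $t\leq3$. Let $\nu(t)$ be the order of $g_t$ at $0$, so that $\nu(s)+\nu(t)=\nu(s+t)$ when $s+t\leq3$. Then
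$$\nu(t+h)-\nu(t)=\nu(1+h)-\nu(1)\qquad(t\in I_n,\ t<2).$$
Summing over $t$ shows that $\nu(1)=\nu(2)-\nu(1)$ is divisible by $N+1$. This is impossible because $1\leq\nu(1)\leq N$.

By compactness there is $\epsilon_n>0$ such that, if $\|g_t\|\leq ne^{n^2}$ and $\|g_sg_t-g_{s+t}\|\leq\epsilon_n$ for all the relevant $s$ and $t$, then $\|g_4\|\leq1/n$. Choose $1=M_1\leq M_2\leq\cdots$ with $M_{n+1}\geq ne^{n^2}\epsilon_n^{-1/2}$. For rational $q>0$ let $n(q)$ be the least $n$ such that $n!q$ is an integer, and put
$$\omega(q)=M_{n(q)}e^{-q^2}.$$
Since $n(q+q')\leq\max(n(q),n(q'))$, this weight is submultiplicative and $\omega(kq)^{1/k}\to0$. Thus $\ell^1(\mathbb Q^+,\omega)$ is radical. Its point masses form a rational semigroup.

Define $\pi_nf=\sum_{j=1}^Nf(j/n!)w^j\in J_n$. Then $\|\pi_nf\|\leq e^{n^2}\|f\|$. The difference $\pi_n(fg)-\pi_n(f)\pi_n(g)$ involves only products $f(q)g(q')$ in which $q,q'\leq n$ and neither $n!q$ nor $n!q'$ is an integer. Hence
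$$\|\pi_n(fg)-\pi_n(f)\pi_n(g)\|\leq e^{2n^2}M_{n+1}^{-2}\|f\|\|g\|.$$
Now let $(f_t)$ be a continuous semigroup. If $n\geq\sup_{1\leq t\leq4}\|f_t\|$, the choice of $\epsilon_n$ applies to $g_t=\pi_nf_t$ and gives $\|\pi_nf_4\|\leq1/n$. Each coefficient of $f_4$ occurs in $\pi_nf_4$ for all large $n$, and so $f_4=0$. Applying this to $(f_{ct})$ for every $c>0$ shows that the semigroup is zero. \qed

\medskip
Together with the example which separates (E2) from (E3), Theorems 1 and 2 give

\begin{corollary}
The conditions {\rm(E1)--(E4)} define four distinct classes of separable commutative radical Banach algebras.
\end{corollary}

\section*{Density of $R^2$}

When $R^2$ is dense, each element is approximately a sum of arbitrarily long products. The next theorem shows that this need not produce any chain of divisors. Its proof removes odd terms from polynomials by the Borsuk--Ulam theorem, an idea which also occurs in the work of Dol'nikov and Karasev [DK].

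\begin{thm}
There is a non-zero separable commutative radical Banach algebra $R$ such that $R^2$ is dense in $R$ and $\bigcap_na_1a_2\cdots a_nR=\{0\}$ for every sequence $(a_n)$ in $R$.
\end{thm}

\noindent\textit{Proof.} We construct polynomial rings $\mathcal P_0\subset\mathcal P_1\subset\cdots$. Each variable has a level, and a variable of level $n$ is given degree $2^{-n}$. The ring $\mathcal P_0$ has one variable, of level $0$. Given $\mathcal P_{k-1}$, choose one of its variables, $x$, whose level $n$ is least. Let $D$ be the dimension of the space of polynomials of degree less than $1$ in the other variables and an indeterminate $u$ of degree $2^{-n-1}$. Put $N=2^{n+2}D+1$. Form $\mathcal P_k$ by replacing $x$ with new variables $x_1,\dots,x_N$ of level $n+1$, and embed $\mathcal P_{k-1}$ by
\begin{equation}
x=x_1^2+\dots+x_N^2.
\end{equation}
The embeddings preserve degree, and every variable is replaced at some step.

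Let $X$ be the compact set of all assignments $\lambda$ of points of the closed unit disc to the variables which satisfy all the relations (2). A value given to a variable can always be continued to its descendants, by giving a square root to $x_1$ and zero to $x_2,\dots,x_N$ at each step. For each dyadic rational $\alpha>0$, let $E_\alpha$ be the closure in $C(X)$ of the homogeneous polynomials of degree $\alpha$. Let $R$ consist of the families $f=(f_\alpha)$ with $f_\alpha\in E_\alpha$ and $\|f\|=\sum\|f_\alpha\|e^{-\alpha^2}<\infty$, with the product $(fg)_\gamma=\sum_{\alpha+\beta=\gamma}f_\alpha g_\beta$. Then $R$ is non-zero and separable. It is radical because homogeneous elements are quasinilpotent, and $R^2$ is dense by (2).

Let $m\geq0$ and $\lambda^0\in X$, and for each $n\geq m$ let $F_n$ be a set of at most $2^n$ elements of $R$. We claim that some $\lambda\in X$ agrees with $\lambda^0$ on all levels up to $m$ and satisfies
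\begin{equation}
f_\alpha(\lambda)=0\qquad(n\geq m,\ f\in F_n,\ 0<\alpha<2^{-n}).
\end{equation}
Since $X$ is compact, it is enough to satisfy any finitely many of these equations to within any given error. We may thus suppose that the sets $F_n$ consist of polynomials in some $\mathcal P_k$, and argue by induction on $k$.

If all variables of $\mathcal P_k$ have level at most $m$, then $\lambda^0$ will do. Otherwise the variable $x$ replaced at step $k$ has level $n\geq m$. The conditions on $F_{n+1},F_{n+2},\dots$ hold automatically, and fewer than $2^{n+1}$ polynomials remain. Discard their terms of degree at least $1$ and substitute $x_i=\xi_iu$, where $\xi$ is a unit vector in $\mathbb R^N$. The parts which are odd in $u$ define an odd continuous map from $S^{N-1}$ to a real space of dimension at most $2^{n+2}D=N-1$. By the Borsuk--Ulam theorem this map vanishes at some $\xi$.

Replacing $u^2$ by $x$ now turns each of the polynomials $f$ into a polynomial $\tilde f\in\mathcal P_{k-1}$. Let $\lambda'$ be given by the inductive hypothesis for the $\tilde f$. Choose a square root $u$ of $\lambda'(x)$, give $x_i$ the value $\xi_iu$ and continue to the descendants of the $x_i$, leaving all other values of $\lambda'$ unchanged. The resulting $\lambda$ belongs to $X$, agrees with $\lambda^0$ up to level $m$, and satisfies $f_\alpha(\lambda)=\tilde f_\alpha(\lambda')$ for $\alpha<1$. This proves the claim.

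Suppose that $y\in\bigcap_na_1\cdots a_nR$ and $y_\beta\neq0$. Choose a polynomial $p$ with $\|y_\beta-p\|<\|y_\beta\|/2$, a point $\lambda^0$ at which $|p|$ is largest, and $m$ exceeding the levels of the variables in $p$. Divide the sequence $(a_j)$ into consecutive blocks $F_m,F_{m+1},\dots$ of lengths $2^m,2^{m+1},\dots$, and take $\lambda$ as in (3). Then $y_\beta(\lambda)\neq0$, because $p(\lambda)=p(\lambda^0)$.

On the other hand, evaluation at $\lambda$ is a homomorphism into a convolution algebra, and by (3) it takes the product of each block to a function supported in $[1,\infty)$. Since $y$ is divisible by the product of more than $\beta$ blocks, $y_\beta(\lambda)=0$. This contradiction completes the proof. \qed

\section*{Factorization in Separable Algebras}

The remaining examples are direct sums of copies of one algebra under a sequence of equivalent norms. A device of this kind was used for Banach spaces by Figiel and Johnson [FJ]. Here the norms are chosen so that only a countable dense set has to be factored.

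To treat the semisimple and radical cases together, let $V$ be either $\mathbb C$ or the Volterra algebra $L^1[0,1]$ with truncated convolution. Let $V^\#$ be $\mathbb C$ in the first case and the unitization of $V$ in the second. Fix $v_0\in V$ with $\|v_0\|=1$ and $v_0^2\neq0$. Since $V$ has an approximate identity of bound $1$, the Cohen--Hewitt theorem [HR, 32.22] says that each element $f$ of an essential Banach $V$-module equals $vF$, with $\|v\|\leq1$ and $F$ as close to $f$ as we please.

Let $E$ be a separable commutative Banach algebra which is an essential Banach $V$-module. Call a subset $D$ of its closed unit ball \emph{admissible} if it is absolutely convex, closed under products, and closed under multiplication by the unit ball of $V$. Put
$$\|f\|_{(n)}=\inf\{r+n\|h\|:f=rg+h,\ r>0,\ g\in D,\ h\in E\}.$$
Then $\|f\|\leq\|f\|_{(n)}\leq n\|f\|$. Expanding $(rg+h)(r'g'+h')$ shows that this norm is submultiplicative. Write $E_n$ for $E$ with this norm; it is again an essential Banach $V$-module. Note that
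\begin{equation}
\|f\|_{(n)}<1\quad\Longrightarrow\quad f=g+h\ \text{ with }g\in D\text{ and }\|h\|<1/n.
\end{equation}
In (4), $g$ may be taken from any dense subset of $D$.

Let $A(E,D)$ be the $c_0$-direct sum of the algebras $E_n$. It is separable, and is semisimple or radical if $E$ is. Suppose that each element, or each pair of elements, in the open unit ball of $E_n$ can be factored with all factors bounded by a constant independent of $n$. Then $A(E,D)$ satisfies (F3), or (F2), respectively. Indeed, choose $\epsilon_n\to0$ exceeding the norms of the $n$th coordinates, divide these coordinates by $\epsilon_n$, factor them, and multiply each factor by $\epsilon_n^{1/2}$.

In the first application, square roots are adjoined as by Arens and Hoffman [AH] and Cole [Co]. The obstruction to a common factor is a form of Hartogs' theorem.

\begin{thm}
There are separable commutative Banach algebras, one semisimple and one radical, which satisfy {\rm(F3)} but not {\rm(F2)}.
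\end{thm}

\noindent\textit{Proof.} Let $U$ be the $V^\#$-valued $\ell^1$-space on the symbols $z^iw^js_F$, where $i,j\in\mathbb Z$ and $F$ is a finite set of positive integers. Let $E$ be the subspace with coefficients in $V$, and $P$ the subspace supported where $i,j\geq0$. Write $\varepsilon(f)$ for the coefficient of $z^0w^0s_\emptyset$ in $f$, and let $D$ be the closed unit ball of $E\cap P\cap\ker\varepsilon$. Let $U_k$ be the subspace supported where $F\subseteq\{1,\dots,k\}$. Choose a sequence $(a_k)$, dense in $D$, with $\|a_k\|<1$ and $a_k\in U_{k-1}$.

Give $U_0=\ell^1(\mathbb Z^2,V^\#)$ the convolution product. Interpret $s_F$ as $\prod_{k\in F}s_k$ and extend the product to $U_k=U_{k-1}\oplus U_{k-1}s_k$ by
$$s_k^2=\tfrac14(z^2-a_k).$$
The right-hand side has norm less than $1$, and so $U$ becomes a commutative Banach algebra in which $E$ is a closed ideal. By induction on $k$, $P$ is a subalgebra on which $\varepsilon$ is multiplicative. Hence $D$ is admissible. Put $A=A(E,D)$.

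Let $\|f\|_{(n)}<1$. Two applications of the Cohen--Hewitt theorem, followed by (4), give $f=vv'(a_k+h)$ with $\|v\|,\|v'\|\leq1$ and $\|h\|<1/n$. The binomial series defines $u=z((1+z^{-2}h)^{1/2}-1)$ in $E$, and $\|u\|\leq1-(1-\|h\|)^{1/2}<1/n$. Since $(z+u)^2-4s_k^2=a_k+h$, we have
$$f=v(z-2s_k+u)\cdot v'(z+2s_k+u).$$
Both factors have norm at most $4$ in $E_n$. Thus $A$ satisfies (F3).

Next suppose that $v_0z=cb$ and $v_0w=cb'$, where $\|c\|_{(n)}<1$ and $\|b\|_{(n)},\|b'\|_{(n)}<L$. Then $v_0wb=cbb'=v_0zb'$, and so we may put
$$y=v_0z^{-1}b=v_0w^{-1}b'.$$
By (4), $b$ and $b'$ are within $L/n$ of $P$. The first expression shows that the part of $y$ with $j<0$ has norm at most $L/n$, and the second shows the same for the part with $i<0$. Hence $y=p+h'$ with $p\in P$ and $\|h'\|\leq2L/n$. Write $c=g+h$ as in (4). Then $v_0^2=cy=gp+gh'+hy$ and $\varepsilon(gp)=0$, whence $\|v_0^2\|\leq3L/n$.

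By homogeneity, every such factorization satisfies
$$\|c\|_{(n)}\max(\|b\|_{(n)},\|b'\|_{(n)})\geq n\|v_0^2\|/3.$$
Therefore the elements $(n^{-1/2}v_0z)_n$ and $(n^{-1/2}v_0w)_n$ of $A$ have no common factor.

If $V$ is the Volterra algebra, then nilpotent elements span a dense subspace of $E$ and so $E$ is radical. If $V=\mathbb C$, then $E=U$ and $U_0$ is semisimple. Since $z^2-a_k$ is invertible, each character of $U_{k-1}$ has two extensions to $U_k$, taking opposite non-zero values at $s_k$. Hence every $U_k$ is semisimple and each of its characters extends to $U$.

Let $\pi_k:U\to U_k$ be the coordinate projection and $\chi$ a character of $U_k$. For $l\geq k$, the restriction of $\chi\pi_k$ to $U_l$ is the average of the extensions of $\chi$. Thus $|\chi(\pi_kf)|$ is at most the spectral radius of $f$, first for $f\in\bigcup_l U_l$ and then, by continuity, for all $f\in U$. If $f$ is in the radical, it follows that $\pi_kf=0$ for all $k$, and so $f=0$. \qed

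\medskip
In the second application, a common factor is adjoined for one pair at a time. A family of seminorms records how well each element divides the members of a fixed sequence.

\begin{thm}
There are separable commutative Banach algebras, one semisimple and one radical, which satisfy {\rm(F2)} but not {\rm(F1)}.
\end{thm}

\noindent\textit{Proof.} Let $G$ be the free abelian group, written multiplicatively, on generators $z_1,z_2,\dots$ and $c_1,c_2,\dots$. Let $G_k$ be the subgroup generated by all the $z_i$ and by $c_1,\dots,c_k$. The algebra $E=\ell^1(G,V)$ is semisimple if $V=\mathbb C$ and radical if $V$ is the Volterra algebra.

Let $D_0$ be the smallest admissible set containing all $vz_i$ with $v\in V$, $\|v\|\leq1$. Given $D_{k-1}$ and elements $a_k,a_k'$ of it, let $D_k$ be the smallest admissible set containing
\begin{equation}
D_{k-1},\qquad\tfrac12a_kc_k^{-1},\qquad\tfrac12a'_kc_k^{-1},\qquad vc_k\quad(v\in V,\ \|v\|\leq1).
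\end{equation}
Then $D_k\subseteq\ell^1(G_k,V)$ and $D=\bigcup_kD_k$ is admissible. By a diagonal enumeration, arrange that every member of a countable dense subset of each $D_k\times D_k$ is used at some later step. The pairs $(a_k,a_k')$ are then dense in $D\times D$. Put $A=A(E,D)$.

Let $\|f\|_{(n)},\|f'\|_{(n)}<1$. The Cohen--Hewitt theorem for $E_n\oplus E_n$, followed by (4), gives $f=v(a_k+h)$ and $f'=v(a_k'+h')$ with $\|v\|\leq1$ and $\|h\|,\|h'\|<1/n$. Thus $vc_k$ is a common factor of norm at most $1$ in $E_n$, and the cofactors $(a_k+h)c_k^{-1}$ and $(a'_k+h')c_k^{-1}$ have norm at most $3$. Hence $A$ satisfies (F2).

Define seminorms on $E$ by
$$\sigma_i^k(f)=\sup\{\|(fg)(z_i)\|:g\in D_k\cup\{1\}\},$$
where $(fg)(z_i)$ is the coefficient of $z_i$ in $fg$. We show by induction that
\begin{equation}
\sum_{i=1}^\infty\sigma_i^k(f)\leq1\qquad(f\in D_k).
\end{equation}
Multiplying $f$ by an element of $D_k$, or of the unit ball of $V$, does not increase $\sigma_i^k(f)$. It is therefore enough to check the generators of $D_k$. For $k=0$ we have $\sigma^0_i(vz_j)=0$ unless $i=j$, and (6) follows.

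For $k\geq1$, the set $D_k$ is the absolutely convex hull of elements $hc_k^r$, where $h$ is a product of elements of $D_{k-1}$ and of the unit ball of $V$, and where $h$ has $\frac12a_k$ or $\frac12a_k'$ among its factors if $r<0$. If $f\in\ell^1(G_{k-1},V)$, then the coefficient of $z_i$ in $fc_k^p\cdot hc_k^r$ is zero unless $p+r=0$, in which case it is $(fh)(z_i)$. It follows that
$$\sigma_i^k(fc_k^p)\leq\sigma_i^{k-1}(f)\qquad\text{and}\qquad
\sigma_i^k(vc_k)\leq\tfrac12\sigma_i^{k-1}(a_k)+\tfrac12\sigma_i^{k-1}(a_k').$$
These inequalities give (6) for all the generators in (5).

Now suppose that $v_0z_i=cb_i$ for $i=1,\dots,n$, where $\|c\|_{(n)}<1$ and $\|b_i\|_{(n)}<L$. Write $c=g+h$ and $b_i=L(g_i+h_i)$ as in (4), and choose $k$ such that $g,g_1,\dots,g_n\in D_k$. Comparing coefficients of $z_i$ gives $1\leq L(\sigma^k_i(g)+3/n)$. Averaging over $i$ and using (6), we obtain $L\geq n/4$. By homogeneity, every such factorization satisfies $\|c\|_{(n)}\max_i\|b_i\|_{(n)}\geq n/4$.

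Finally, for $n=1,2,\dots$ in turn, list the $n$ elements of $A$ which have $n^{-1/2}v_0z_i$, $1\leq i\leq n$, in the $n$th coordinate and zero elsewhere. They form a null sequence which, by the last inequality, is not the product of a fixed element and a bounded sequence. \qed

\section*{Remarks and Open Questions}

The elements $y_n$ in the proof of Theorem 1 have square zero. The classification places no restriction on zero divisors, but it would be of interest to know whether they can be avoided.

\begin{ques}
Does {\rm(E1)} imply {\rm(E2)} for radical Banach algebras which are integral domains?
\end{ques}

The proof of Theorem 3 needs the number of squares in (2) to grow rapidly, and it gives no control over exact factorization.

\begin{ques}
Must a non-zero commutative radical Banach algebra with $R^2=R$ satisfy {\rm(E1)}?
\end{ques}

The semisimple algebras in Theorems 4 and 5 are Banach function algebras. They are not uniformly closed, because the norms $\|\cdot\|_{(n)}$ all have the same spectral radius but are not equivalent uniformly in $n$.

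\begin{ques}
Are {\rm(F1)}, {\rm(F2)} and {\rm(F3)} distinct for maximal ideals in separable uniform algebras?
\end{ques}

\end{document}
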